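# NULL CONTROLLABILITY OF MANY-SERVER SYSTEMS: AN EXACT CRITERION AND THE SHARP TIME HORIZON

Claude

*Autonomous unpublished manuscript*

A critically loaded system with several customer classes and several many-server stations can sometimes be run with empty queues. We study when this is possible, and for how long, in the Halfin–Whitt regime with scale parameter $n$. Add $s$ to every service rate in the static allocation program, and adjust the arrival rates so that the nominal allocation stays balanced. Let $\gamma$ be the supremum of the $s$ for which the program remains critical. We prove that the total waiting time over a fixed interval can be made $o(\sqrt n)$ if and only if $\gamma<\infty$. In that case a nonpreemptive policy keeps all queues empty on $[\varepsilon,T]$ with probability tending to one, whatever the structure of the network. For $0<\gamma<\infty$, both properties can be maintained up to time $T_n$ if and only if $T_n^{k-1}e^{\gamma T_n}=o(\sqrt n)$, where $k$ is an explicit integer. We also characterize the pooled networks whose queues can be kept empty for all but a vanishing amount of time. In particular, throughput suboptimality is not necessary for null controllability.

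**1. Introduction.** Customers of $I$ classes are routed to $J$ stations of exponential servers, with service rates that depend on the class and the station. In the regime of Halfin and Whitt [6], the arrival rates and the numbers of servers are of order $n$ and the load is critical. One then expects the vector $Y^n$ of queue lengths to be of order $\sqrt n$. Atar, Mandelbaum and Shaikhet [1] discovered that certain networks nevertheless admit policies under which

$$\lim_{n\to\infty}P\big(Y^n(t)=0\text{ for all }t\in[\varepsilon,T]\big)=1\quad\text{for every }\varepsilon\in(0,T), \tag{N}$$

for every $T$. Their sufficient condition is that some cycle in the graph of activities has a negative signed sum of service rates. They treated general networks with preemptive service, and $I=J=2$ with nonpreemptive service. Since their queues are $O(\sqrt n)$ before time $\varepsilon$, their policies also achieve zero holding cost at the diffusion scale:

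$$n^{-1/2}\int_0^T\|Y^n(t)\|\,dt\to0\quad\text{in probability}. \tag{Z}$$

Atar and Shaikhet [2] obtained the weaker property

$$\int_0^T\mathbf 1_{\{Y^n(t)\ne0\}}\,dt\to0\quad\text{in probability} \tag{W}$$

by preemptive policies, under a weaker condition called throughput suboptimality. They left three questions open: whether this condition is necessary for (W), whether (W) can be achieved without preemption, and whether (N) can fail under their condition. Shaikhet [9] proved necessity when $I=2$ or $J=2$, and for larger networks under an additional hypothesis. Stolyar and Tezcan [10] showed that, in general, queues of order $\sqrt n$ cannot be avoided in steady state. The phenomenon is therefore transient.

We give a necessary and sufficient condition for (Z), and show that it yields (N) without preemption for all $I$ and $J$ (Theorem 2.1). The condition is strictly weaker than that of [1]. It requires neither uniqueness of the static allocation nor resource pooling. We then find exactly how fast $T$ may grow with $n$ (Theorem 2.2). Theorems 2.3 and 2.4, together with a $3\times3$ example, answer the three questions of [2].

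The condition arises as follows. Let $\mu_{ij}$ be the rate at which class $i$ is served at station $j$, and perturb the number of these customers by an amount proportional to $e^{st}$. Each unit of the perturbation absorbs arrivals at rate $s+\mu_{ij}$: $\mu_{ij}$ to replace departures, and $s$ to grow. If the nominal allocation is not optimal for the rates $s+\mu_{ij}$, such a perturbation can free servers at every station. To start the perturbation from rest, we will need this for all large $s$. The conditions of [1] and [2] test only the first term of an expansion at $s=\infty$. The last value of $s$ at which the allocation is optimal determines how fast the perturbation must grow, and hence when it reaches order $n$.

The idea of placing an exponentially growing population, much larger than $\sqrt n$, in a nonbasic activity comes from Section 4 of [1]. The use of short bursts of queueing to obtain (W) comes from [2]. Tests involving real exponents are familiar for linear systems with positive controls [5]. Our main additional tool is Pólya's theorem on positive polynomials, which turns feasibility for each $s$ into feasibility at each time.

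Section 2 describes the model, states the results and gives examples. Section 3 constructs the policies. Section 4 proves the converse parts of Theorems 2.1 and 2.2, and Section 5 proves Theorems 2.3 and 2.4. The Appendix contains the proof of Proposition 2.1 and two auxiliary lemmas.

NOTATION. We write $\|\cdot\|$ for the $\ell^1$ norm, $e$ for a vector of ones, $D$ for differentiation, and $(u*v)(t)=\int_0^tu(t-r)v(r)\,dr$. The letters $c,C$ denote positive constants that do not depend on $n$ or $t$ and may change from line to line.

## 2. Setting and main results.

2.1. *Queueing model.* We use the model of [1]. Classes are indexed by $i\in\mathcal I$ and stations by $j\in\mathcal J$. Station $j$ has $N_j^n$ servers, and it can serve class $i$ when $(i,j)$ belongs to a fixed set $\mathcal E$ of *activities*. Unless stated otherwise, quantities indexed by $ij$ are summed over activities only.

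The arrival process $A_i^n$ has interarrival times $U_i(l)/\lambda_i^n$, $l\ge1$, where the $U_i(l)$ are positive and i.i.d. with mean one and finite variance. For $(i,j)\in\mathcal E$, $S_{ij}^n$ is a Poisson process of rate $\mu_{ij}^n$. All these processes are independent.

Let $\Psi_{ij}^n(t)$ be the number of class-$i$ customers in service at station $j$. The numbers $X_i^n$ of customers present, $Y_i^n$ of customers waiting and $Z_j^n$ of idle servers satisfy

$$X_i^n(t)=X_i^n(0)+A_i^n(t)-\sum_jS_{ij}^n\Big(\int_0^t\Psi_{ij}^n\Big),\tag{1}$$

$$Y_i^n=X_i^n-\sum_j\Psi_{ij}^n\ge0,\qquad Z_j^n=N_j^n-\sum_i\Psi_{ij}^n\ge0.\tag{2}$$

The initial condition $X^n(0)$ is deterministic.

2.2. *Control and rescaling.*

DEFINITION 2.1. A *policy* is any cadlag $\mathbb Z_+^{\mathcal E}$-valued process $\Psi^n$ satisfying (1) and (2). It is a *nonpreemptive policy* if its decisions use only the history of the system and

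$$\Psi_{ij}^n(t)=\Psi_{ij}^n(0)+B_{ij}^n(t)-S_{ij}^n\Big(\int_0^t\Psi_{ij}^n\Big)\tag{3}$$

with nondecreasing $B_{ij}^n$. As in [1], the policy chooses $\Psi^n(0)$.

A general policy may interrupt service and may even anticipate the future. All our negative results apply to this class.

*Scaling.* We assume that, for positive constants $\lambda_i,\nu_j,x_i^*$ and $\mu_{ij}$, $(i,j)\in\mathcal E$,

$$\|\lambda^n-n\lambda\|+\|N^n-n\nu\|+\|X^n(0)-nx^*\|+n\|\mu^n-\mu\|\le C\sqrt n.$$

We also fix $\psi^*\in\mathbb R_+^{\mathcal E}$ with

$$\sum_j\mu_{ij}\psi_{ij}^*=\lambda_i,\qquad\sum_j\psi_{ij}^*=x_i^*,\qquad\sum_i\psi_{ij}^*=\nu_j.\tag{4}$$

Put $\mu_{ij}=0$ off $\mathcal E$. An activity is *basic* if $\psi_{ij}^*>0$. Let $\mathcal E_b$ and $\mathcal E_{nb}$ be the sets of basic and nonbasic activities, and let $\mathcal G_b$ be the bipartite graph on all classes and stations with edge set $\mathcal E_b$. By (4), every vertex meets a basic activity. For each class $i$ we fix one, denoted by $(i,j(i))$.

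The quantities $\hat X^n,\hat\Psi^n,\hat N^n,\hat Y^n,\hat Z^n$ are obtained by dividing $X^n-nx^*$, $\Psi^n-n\psi^*$, $N^n-n\nu$, $Y^n$, $Z^n$ by $\sqrt n$. We also set

$$\hat A_i^n(t)=\frac{A_i^n(t)-n\lambda_it}{\sqrt n},\qquad\hat S_{ij}^n(t)=\frac{S_{ij}^n(nt)-n\mu_{ij}t}{\sqrt n},\qquad\tau_{ij}^n(t)=\frac1n\int_0^t\Psi_{ij}^n.$$

*The shifted program.* For $s\ge0$, let $\rho(s)$ be the least $\rho$ for which there is $\psi\in\mathbb R_+^{\mathcal E}$ with

$$\sum_j(s+\mu_{ij})\psi_{ij}=\lambda_i+sx_i^*\quad(i\in\mathcal I),\qquad\sum_i\psi_{ij}\le\rho\nu_j\quad(j\in\mathcal J).\tag{5}$$

Taking $\psi=\psi^*$ shows that $\rho(s)\le1$. At $s=0$ this is the static allocation program of [8] and [1]. We assume throughout that the load is critical, that is, $\rho(0)=1$. The following stronger assumption, made in [1], is used only where stated.

**(H)** $\psi^*$ is the unique optimal solution at $s=0$, and $\mathcal G_b$ is a tree.

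2.3. *Main results.* Define

$$\gamma=\sup\{s\ge0:\rho(s)=1\}\in[0,\infty].$$

THEOREM 2.1. *The following are equivalent.*

(a) $\gamma<\infty$.

(b) *There are nonpreemptive policies satisfying* (N) *and* (Z) *for every $T$.*

(c) *There are policies satisfying* (Z) *for some $T>0$.*

By Lemma A.1, $\rho$ is continuous, and it is a rational function on an interval to the right of each point. So if $\gamma<\infty$, there is an integer $k\ge1$ such that

$$1-\rho(s)\sim c(s-\gamma)^k\qquad\text{as }s\downarrow\gamma.$$

THEOREM 2.2. *Let $0<\gamma<\infty$ and $T_n\to\infty$. The following are equivalent.*

(a) $T_n^{k-1}e^{\gamma T_n}=o(\sqrt n)$, *that is,*

$$\frac{\log n}{2\gamma}-\frac{k-1}{\gamma}\log\log n-T_n\to\infty.$$

(b) *There are nonpreemptive policies satisfying* (N) *and* (Z) *with $T=T_n$.*

(c) *There are policies satisfying* (Z) *with $T=T_n$.*

REMARK 2.1. Suppose that $\mathcal G_b$ is connected and $e\cdot X^n(0)\le e\cdot N^n-c\sqrt n$. Then one can take $\varepsilon=0$ in part (b) of both theorems. In this case (a) is necessary and sufficient for the existence of policies under which, with probability tending to one, no customer waits at all up to the given horizon.

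For $s>0$, let $\tilde\rho(s)$ be the value of (5) for the *enlarged network*, in which every pair outside $\mathcal E$ is added as a nonbasic activity of rate zero.

THEOREM 2.3. *Assume that $\mathcal G_b$ is connected. The following are equivalent.*

(a) $\tilde\rho(s)<1$ *for all large $s$.*

(b) *There are nonpreemptive policies satisfying* (W) *for every $T$.*

(c) *There are policies satisfying* (W) *for some $T>0$.*

When $\mathcal G_b$ is a tree, these conditions can be read off its paths. For any pair $(i,j)\notin\mathcal E_b$, let $i=i_1,j_1,\dots,i_m,j_m=j$ be the path from $i$ to $j$ in $\mathcal G_b$, and put $i_{m+1}=i$. Define

$$\Delta_{ij}(s)=\prod_{l=1}^m(s+\mu_{i_{l+1}j_l})-\prod_{l=1}^m(s+\mu_{i_lj_l}),$$

and let $d_{ij}$ be the coefficient of $s^{m-1}$. In this notation, condition (33) of [1] reads

$$d_{ij}>0\quad\text{for some }(i,j)\in\mathcal E_{nb}.\tag{6}$$

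PROPOSITION 2.1. *Let $\psi^*$ satisfy* (4), *with $\mathcal G_b$ a tree; criticality need not be assumed. For $s$ in a compact set,*

$$c\max_{\mathcal E_{nb}}\Delta_{ij}(s)^+\le1-\rho(s)\le C\max_{\mathcal E_{nb}}\Delta_{ij}(s)^+,$$

*where an empty maximum is zero. The same holds for $\tilde\rho$ on compact subsets of $(0,\infty)$, with the maximum taken over all pairs outside $\mathcal E_b$. Moreover,* (H) *holds if and only if $\Delta_{ij}(0)<0$ for all $(i,j)\in\mathcal E_{nb}$.*

Thus (H) implies $\gamma>0$. Under (H), $\gamma$ is finite exactly when some $\Delta_{ij}$, $(i,j)\in\mathcal E_{nb}$, has a positive leading coefficient.

Our last result concerns (N) on its own, without (Z). A policy may then build very large queues before time $\varepsilon$. We call (N) *attainable* if some sequence of policies satisfies it for every $T$. A set is *semialgebraic* if it is a finite Boolean combination of sets defined by polynomial inequalities.

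THEOREM 2.4. (i) *Assume* (H). *If $I=2$ or $J=2$, then* (N) *is attainable if and only if* (6) *holds. If $\mathcal E=\mathcal I\times\mathcal J$, then it is attainable if and only if $\gamma<\infty$.*

(ii) *There is a family of networks with $I=5$ and $J=4$, with rates affine in two parameters, all satisfying* (H) *and $\gamma=\infty$, such that the set of parameters for which* (N) *is attainable is not semialgebraic. In particular, this set is not empty.*

2.4. *Discussion.* Let $I=J=2$, with $(2,1)$ nonbasic. Under (H) and (6), Proposition 2.1 gives $k=1$ and

$$\gamma=\frac{\mu_{11}\mu_{22}-\mu_{12}\mu_{21}}{\mu_{12}+\mu_{21}-\mu_{11}-\mu_{22}}.$$

In example (35) of [1], $\gamma=2$, so the achievable horizons are those with $\frac14\log n-T_n\to\infty$.

Next consider

$$\mu=\begin{pmatrix}2&0&6\\1&2&0\\0&5&8\end{pmatrix},\qquad\psi^*=\begin{pmatrix}1&0&0\\1&1&0\\0&1&1\end{pmatrix},\tag{7}$$

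for which $\lambda=(2,3,13)$, $\nu=(2,2,1)$ and $x^*=(1,2,2)$. The only nonbasic activity is $(1,3)$, and

$$\Delta_{13}(s)=(s+1)(s+5)(s+6)-(s+2)^2(s+8)=5s-2.$$

So (H) holds and (6) fails, while $\gamma=2/5$ and $k=1$. Properties (N), (Z) and (W) can all be achieved.

This model is nevertheless *throughput optimal* in the sense of [2]: every $\psi\ge0$ with row sums at most $x^*$ and column sums at most $\nu$ satisfies $\sum\mu_{ij}\psi_{ij}\le e\cdot\lambda$. Indeed, $\mu_{ij}\le a_i+b_j$ for $a=(2,1,4)$ and $b=(0,1,4)$, and $a\cdot x^*+b\cdot\nu=18=e\cdot\lambda$. Hence the converse proved in [9] does not extend to $I=J=3$.

Example 2 of [2] has $I=2$, satisfies (H) and is throughput suboptimal, but it violates (6). By Theorem 2.4(i), (N) is not attainable there. This confirms the belief expressed in [2] that throughput suboptimality does not imply (N).

We note three limits of the results. First, our policies depend on time, so they do not have the stationary feedback form of the preemptive policies in [1]. Second, we do not determine the longest horizon when $\gamma=0$, a case excluded by (H). Third, we do not characterize (N) alone for every network. Theorem 2.4(ii) shows that no criterion made of finitely many polynomial inequalities could do so.

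**3. Linear model and nonpreemptive policies.** In this section we prove that (a) implies (b) in Theorems 2.1 and 2.2. We construct a deterministic perturbation of the fluid model and then show that the queueing model can follow it.

DEFINITION 3.1. A *plan* on $[0,T]$ or $[0,\infty)$ is a pair of smooth functions $h$ and $y$, with values in $\mathbb R^{\mathcal E}$ and $\mathbb R_+^I$ and vanishing at zero, such that the functions

$$f_{ij}=h_{ij}'+\mu_{ij}h_{ij},\qquad z_j=-\sum_ih_{ij}$$

satisfy

$$y_i'+\sum_jf_{ij}=0,\qquad f_{ij}\ge0\ \text{ on }\mathcal E_{nb},\qquad z_j(t)>0\ \text{ for }t>0.\tag{8}$$

Here $h$, $y$, $z$ and $f$ represent the perturbations of the populations in service, the queues, the idle servers and the routing rates.

We use Pólya's theorem ([7], Theorem 56) in its one-variable form: if a real polynomial $F$ is positive on $[0,\infty)$, then $(1+v)^NF(v)$ has nonnegative coefficients for all large $N$.

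LEMMA 3.1. *Let finitely many polynomials $F$ be positive on $[\sigma,\infty)$. There is a function $g$, equal to $e^{\sigma t}$ times a polynomial and vanishing at zero to at least any prescribed order, such that each $F(D)g$ is $e^{\sigma t}$ times a nonzero polynomial with nonnegative coefficients.*

PROOF. Choose $N$ so that each $(1+v)^NF(\sigma+v)$ has nonnegative coefficients. Let $g=e^{\sigma t}(1+D)^Nt^M$ with $M$ large. Then $F(D)g=e^{\sigma t}F(\sigma+D)(1+D)^Nt^M$. □

PROPOSITION 3.1. *Let $a>0$ and let $k\ge1$ be an integer. Suppose that $\rho<1$ on $(a,\infty)$, and that $1-\rho(s)\ge c(s-a)^k$ for $s>a$ close to $a$. Then there is a plan on $[0,\infty)$ with $y\equiv0$ and*

$$\|f(t)\|\le C(1+t)^{k-1}e^{at}\quad(t\ge0),\qquad z_j(t)\ge c(1+t)\quad(t\ge1).$$

*The same statement holds for the enlarged network, with $\tilde\rho$ in place of $\rho$.*

PROOF. The argument does not use positivity of the nonbasic rates, so it covers both statements. Call an $\mathbb R^{\mathcal E}$-valued function $H(s)$ *balanced* if $\sum_j(s+\mu_{ij})H_{ij}(s)=0$ for all $i$ and $s$. Its *margins* are the functions

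$$(s+\mu_{ij})H_{ij}(s),\quad(i,j)\in\mathcal E_{nb},\qquad\text{and}\qquad-\sum_iH_{ij}(s),\quad j\in\mathcal J.$$

*Step* 1. We find balanced polynomials whose margins are locally positive. Define $V$ by $(s+\mu_{ij})V_{ij}(s)=1$ on $\mathcal E_{nb}$, choose the entries at $(i,j(i))$ to make $V$ balanced, and set the other entries to zero. Then $V$ is bounded on $[a,\infty)$. With $\psi(s)$ optimal in (5), put

$$U(s)=\psi(s)-\psi^*+\eta(1-\rho(s))V(s).$$

This function is balanced. For a small fixed $\eta>0$, all its margins are at least $c(1-\rho(s))$.

By Lemma A.1, $U$ can be taken rational on some interval $(a,a+\delta)$ and on some half-line. The first of these rational functions is bounded near $a$, so it has no pole at $a$. For any $s_0>a$, the rational function $U_{ij}(s_0)(s_0+\mu_{ij})/(s+\mu_{ij})$ is balanced and has positive margins near $s_0$.

Multiply each of these functions by the square of its least common denominator. By compactness, we obtain points $a<s_1<\dots<s_m$ and balanced polynomials $H^0,\dots,H^m$ whose margins are positive on

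$$(a,s_1],\ [s_1,s_2],\ \dots,\ [s_m,\infty),$$

respectively. The margins of $H^0$ are at least $c(s-a)^k$ near $a$.

*Step* 2. We glue these polynomials by induction. Suppose that $H$ is a balanced polynomial whose margins are positive on $(a,s_l]$ and at least $c(s-a)^k$ near $a$. Put $w=(s-a)/(s_l-a)$ and consider $H+w^NH^l$. Choose a small $\delta>0$ such that both $H$ and $H^l$ have positive margins on $[s_l-\delta,s_l+\delta]$. On this interval the sum has positive margins for every $N$.

On $(a,s_l-\delta]$, the margins of $H$ are at least $cw^k$, and $w$ is bounded by a number less than one. So $H$ dominates for large $N$.

On the part of the interval of $H^l$ that lies beyond $s_l+\delta$, the margins of $H^l$ are at least $c$, since they are positive polynomials on a closed interval or half-line. There $w$ exceeds a number greater than one, and the margins of $H$ are bounded in absolute value by $Cw^d$ for some $d$. So $w^NH^l$ dominates for large $N$.

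We end with a balanced polynomial $H$ all of whose margins have the form

$$(s-a)^lF(s),\qquad0\le l\le k,\qquad F>0\text{ on }[a,\infty).$$

*Step* 3. Choose $\sigma\in(0,a)$ such that all these $F$ are positive on $[\sigma,\infty)$. Let $g$ be given by Lemma 3.1, vanishing at zero to order greater than $\deg H+1$. Let $E_l(t)=t^{l-1}e^{at}/(l-1)!$ for $l\ge1$, and set $E_0*u=u$. Then $(D-a)(E_l*u)=E_{l-1}*u$. Define

$$h=H(D)(E_k*g)=E_k*H(D)g.$$

We have $h(0)=0$, and $\sum_jf_{ij}=0$ because $H$ is balanced.

Each $z_j$, and each nonbasic $f_{ij}$, equals $E_{k-l}*F(D)g$ for the corresponding margin. It is therefore $e^{\sigma t}$ times a nondecreasing function that is positive for $t>0$. This gives (8) and the lower bound on $z_j$.

Finally, each $f_{ij}$ has the form $E_k*u$ with $\int_0^\infty e^{-at}|u(t)|\,dt<\infty$. Hence $|f_{ij}(t)|\le Ct^{k-1}e^{at}$. □

We will twice use the following elementary bound, valid for $\mu\ge0$:

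$$v(t)+\mu\int_0^tv=w(t)\ \text{ for all }t\quad\Longrightarrow\quad|v(t)|\le2\sup_{[0,t]}|w|.\tag{9}$$

It follows from $v(t)=w(t)-\mu\int_0^te^{-\mu(t-u)}w(u)\,du$.

PROPOSITION 3.2. *Let $T_n\ge1$, and let a fixed plan be defined on all the intervals $[0,T_n]$. Assume that*

$$\sup_{[0,T_n]}\|f\|=o(\sqrt n),\qquad\inf_{n,j}\ \inf_{t\in[\varepsilon,T_n]}\frac{z_j(t)}{1+t}>0\quad\text{for all }\varepsilon\in(0,1).$$

*Then there are nonpreemptive policies and numbers $\varepsilon_n\to0$ such that the following hold with probability tending to one:*

- *every station has idle servers throughout $[0,T_n]$;*
- *$Y^n(t)=0$ for all $t\in[2\varepsilon_n,T_n]$ with $y(t)=0$;*
- *if $y\equiv0$, then $\|Y^n\|\le C\sqrt n$ on $[0,T_n]$.*

The hypotheses hold automatically when $T_n$ is constant.

PROOF. Choose $K_n\to\infty$ with $K_n\sup_{[0,T_n]}\|f\|=o(\sqrt n)$. Then choose $\varepsilon_n\to0$ so slowly that $\sqrt n\,\varepsilon_n\to\infty$ and

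$$K_n\min_j\inf_{t\in[\varepsilon_n,T_n]}\frac{z_j(t)}{1+t}\to\infty.\tag{10}$$

We take $n$ large and omit it from the notation for processes.

*Initial arrangement.* Set $\Psi_{ij}(0)=\lfloor(n-C\sqrt n)\psi_{ij}^*\rfloor$ with $C$ large. Then

$$\|\hat\Psi(0)\|\le C,\qquad0\le\hat Y_i(0)\le C,\qquad\hat Z_j(0)\ge c.\tag{11}$$

Nothing else about the initial arrangement will be used.

*Routing.* On $[0,T_n]$ define

$$b_{ij}(t)=n\mu_{ij}\psi_{ij}^*t+K_n\sqrt n\int_0^tf_{ij},\qquad b_i(t)=\sum_jb_{ij}(t)=n\lambda_it-K_n\sqrt n\,y_i(t).$$

Each $b_{ij}$ is nondecreasing. For nonbasic activities this follows from (8), and for basic ones from the choice of $K_n$. Extend $b_{ij}$ beyond $T_n$ with slope $n\mu_{ij}\psi_{ij}^*$.

For each class $i$, prepare a deterministic list of stations by appending $j$ whenever $b_{ij}$ first reaches a positive integer, breaking ties arbitrarily. The $m$th class-$i$ customer released into service after time zero is sent to the $m$th station on the list.

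Let $\sigma_i$ be the time of the first class-$i$ arrival after $\varepsilon_n$. The number of class-$i$ customers released by time $t\le T_n$ is set to be

$$B_i(t)=\Big\lfloor\sup_{u\le t}\big\{A_i(u)+Y_i(0)\mathbf 1_{\{u\ge\sigma_i\}}-K_n\sqrt n\,y_i(u)\big\}\Big\rfloor.$$

Then $Y_i=Y_i(0)+A_i-B_i$ is nonnegative, and it vanishes whenever $t\ge\sigma_i$ and $y_i(t)=0$. If $y\equiv0$, then $Y_i\le Y_i(0)$, and decisions are made only at arrival times, as in [1].

Define $\Psi$ by this rule and (3), ignoring for the moment the capacity of the stations. Let $\zeta$ be the first time at which some $Z_j\le0$, with $\zeta=\infty$ if this does not happen by $T_n$. The actual policy follows the rule before $\zeta$, and routes nobody from time $\zeta$ on or after $T_n$. By Lemma A.2(i), $P(\sigma_i\le2\varepsilon_n)\to1$. It remains to show that $P(\zeta>T_n)\to1$.

*Error estimate.* Since $b_i$ is nondecreasing,

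$$|B_i(t)-b_i(t)|\le1+\sqrt n\sup_{[0,t]}|\hat A_i|+Y_i(0)\mathbf 1_{\{t\ge\varepsilon_n\}}.$$

Among the first $\sum_j\lfloor b_{ij}(t)\rfloor$ entries of the list, station $j$ appears exactly $\lfloor b_{ij}(t)\rfloor$ times. Hence

$$|B_{ij}(t)-b_{ij}(t)|\le|B_i(t)-b_i(t)|+J+1.$$

Put $v_{ij}=\hat\Psi_{ij}-\hat\Psi_{ij}(0)-K_nh_{ij}$. By (3),

$$v_{ij}(t)+\mu_{ij}\int_0^tv_{ij}=\frac{B_{ij}(t)-b_{ij}(t)}{\sqrt n}-\hat S_{ij}(\tau_{ij}(t))-\mu_{ij}\hat\Psi_{ij}(0)t.$$

For $t\le\zeta\wedge T_n$ we have $\tau_{ij}(t)\le Ct$. For such $t$, (9) and Lemma A.2(i) give

$$\|v(t)\|\le\eta_n\quad(t<\varepsilon_n),\qquad\|v(t)\|\le C(1+\xi_n)(1+t)\quad(t\ge\varepsilon_n),$$

where $\eta_n\to0$ in probability and the $\xi_n$ are tight. Now

$$\hat Z_j(t)=\hat Z_j(0)+K_nz_j(t)-\sum_iv_{ij}(t).$$

By (10) and (11), with probability tending to one this is positive for all $j$ and all $t\le\zeta\wedge T_n$. On that event $\zeta>T_n$. □

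PROOF THAT (a) IMPLIES (b) IN THEOREMS 2.1 AND 2.2. For Theorem 2.2, apply Proposition 3.1 with $a=\gamma$, and then Proposition 3.2. This gives (N). It also gives $\int_0^{T_n}\|\hat Y^n\|\le C\varepsilon_n$ with probability tending to one, and hence (Z). For Theorem 2.1, do the same with $a=\gamma+1$, $k=1$ and $T_n=\sqrt{\log n}$.

In the situation of Remark 2.1, split $e\cdot N^n-e\cdot X^n(0)$ into nearly equal integers $Z_j(0)$. Adjust the initial arrangement on a spanning tree of $\mathcal G_b$ so that its row sums are $X^n(0)$ and its column sums are $N^n-Z(0)$. Solving from the leaves inward shows that the adjustments are integers of size $O(\sqrt n)$. Thus (11) holds with $Y(0)=0$, and $Y$ stays zero before $\zeta$. □

**4. The converse.** All our negative results follow from one pathwise inequality. A *test pair* on $[0,T]$ consists of nonnegative smooth functions $\phi_i$, $i\in\mathcal I$, and $\chi_j$, $j\in\mathcal J$, such that

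$$r_{ij}:=\chi_j+\phi_i'-\mu_{ij}\phi_i$$

is zero on $\mathcal E_b$ and nonnegative on $\mathcal E_{nb}$.

LEMMA 4.1. *Fix $t_1>0$, and consider policies under which the Lebesgue measure of $\{t\le t_1:\|\hat Y^n(t)\|>1\}$ tends to zero in probability. There are constants $c,C$ with the following property. For every $L>0$ there are events $\Omega_n$, with $\liminf P(\Omega_n)>0$, on which $\|\hat A^n(t)\|\le C(1+t)$ for all $t$, and*

$$\phi(T)\cdot\hat X^n(T)\ge cL\max_i\min_{[0,t_1]}\phi_i+\int_0^T\phi'\cdot\hat Y^n\,dt-C\Lambda\tag{12}$$

*for all $T\ge t_1$ and all test pairs on $[0,T]$. Here*

$$\Lambda=(1+T)\|\phi(T)\|+\int_0^T(1+t)\big(\|\phi'\|+\|\chi\|\big)\,dt.$$

Each of (N), (Z) and (W), on an interval containing $[0,t_1]$, implies the hypothesis. From now on, constants do not depend on $L$.

PROOF. Let $\Omega_n$ be the intersection of the event $G_n(L)$ of Lemma A.2(ii) with the event that the above measure is at most $t_1/2$. We may discard finitely many $n$. Put $\Theta_i=\sum_j(\tau_{ij}\wedge1)$. By (1), (4) and the bound $\tau_{ij}(t)\le Ct$, on $\Omega_n$ we have

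$$\hat X_i(t)=W_i(t)+L\Theta_i(t)-\sum_j\mu_{ij}\int_0^t\hat\Psi_{ij},\qquad|W_i(t)|\le C(1+t),$$

where $W_i=\hat X_i(0)+\hat A_i-\sum_j[\hat S_{ij}(\tau_{ij})+L(\tau_{ij}\wedge1)]$.

We claim that $\Theta_i(t_1)\ge c$. Let $\tau=\sum_j\tau_{ij}(t_1)$ and $\bar\mu=\max\mu_{ij}$. At most $n\bar\mu\tau+C(1+L)\sqrt n$ class-$i$ customers depart by time $t_1$. Suppose that $\tau\le x_i^*/(4\bar\mu)$. Then, for large $n$, at least $nx_i^*/2$ class-$i$ customers are in service at every $t\le t_1$ with $\|\hat Y(t)\|\le1$, so $\tau\ge x_i^*t_1/4$. In either case $\Theta_i(t_1)\ge\tau\wedge1\ge c$.

The function $\hat X-W$ is absolutely continuous and vanishes at zero. Integrate $(\phi\cdot(\hat X-W))'$, using $\hat X_i=\hat Y_i+\sum_j\hat\Psi_{ij}$ and $\sum_i\hat\Psi_{ij}=\hat N_j-\hat Z_j$. This gives

$$\begin{aligned}\phi(T)\cdot\hat X(T)={}&L\int_0^T\phi\cdot d\Theta+\int_0^T\Big(\phi'\cdot\hat Y+\chi\cdot\hat Z+\sum r_{ij}\hat\Psi_{ij}\Big)dt\\&+\phi(T)\cdot W(T)-\int_0^T\big(\phi'\cdot W+\chi\cdot\hat N\big)\,dt.\end{aligned}$$

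Since $\Theta$ is nondecreasing, $\hat Z\ge0$, and $\hat\Psi_{ij}\ge0$ on $\mathcal E_{nb}$, (12) follows. □

Test pairs will come from the dual of (5). Given $p_i(s)$ and $q_j(s)$, write

$$R_{ij}(s)=q_j(s)-(s+\mu_{ij})p_i(s).$$

If $p$ and $q$ are polynomials and $g$ is smooth, then the choice

$$\phi_i(t)=(p_i(D)g)(T-t),\qquad\chi_j(t)=(q_j(D)g)(T-t)\tag{13}$$

gives $r_{ij}(t)=(R_{ij}(D)g)(T-t)$.

PROOF OF THEOREM 2.1. Clearly (b) implies (c). Suppose that (c) holds and $\gamma=\infty$. Since $\rho$ is rational near infinity, it equals one there. Lemma A.1 provides polynomials $p_i,q_j,R_{ij}$ that are nonnegative for large $s$, with $p\not\equiv0$ and $R_{ij}\equiv0$ on $\mathcal E_b$.

If a polynomial $F$ has degree $d$ and leading coefficient $F_d$, then

$$F(D)u^m=\frac{m!}{(m-d)!}\,u^{m-d}\big(F_d+O(1/m)\big)$$

as $m\to\infty$, uniformly for $u\in[0,T]$. So for $g(u)=u^m$ with $m$ large, (13) is a test pair. It has $\phi(T)=0$, and some $\phi_i$ is positive on $[0,T)$.

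Apply Lemma 4.1 with $t_1=T/2$. By (Z), the event $\Omega_n\cap\{\int_0^T\|\hat Y^n\|\le1\}$ is nonempty for large $n$. On it, (12) reads $0\ge cL-C$, which is false for large $L$. □

PROOF OF THEOREM 2.2. Again (b) implies (c). Suppose that (c) holds and (a) fails. Passing to a subsequence and decreasing $T_n$, we may assume that $T=T_n$ satisfies $T^{k-1}e^{\gamma T}=\delta\sqrt n$ for a fixed $\delta>0$. Then $T\to\infty$ and $T=O(\log n)$.

Take the polynomials of Lemma A.1 to the right of $\gamma$. There $p_i,q_j,R_{ij}\ge0$. Also $p(\gamma)\ne0$, and $R_{ij}$ is divisible by $(s-\gamma)^k$ for $(i,j)\in\mathcal E_b$. In (13), take

$$g(u)=e^{\gamma(u-T)}(u+u_0)^{k-1},\qquad\text{so that}\qquad F(D)g=e^{\gamma(u-T)}F(\gamma+D)(u+u_0)^{k-1}.$$

Let $F$ be a polynomial that is nonnegative just to the right of $\gamma$. If $(s-\gamma)^k$ divides $F$, then $F(\gamma+D)v^{k-1}=0$. Otherwise the first nonzero Taylor coefficient of $F$ at $\gamma$ is positive, so $F(\gamma+D)v^{k-1}$ is a polynomial in $v$ with a positive leading coefficient.

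Hence, for a large $u_0\ge1$ that does not depend on $T$, (13) is a test pair. It satisfies

$$\|\phi(t)\|+\|\phi'(t)\|+\|\chi(t)\|\le Ce^{-\gamma t}(T-t+u_0)^{k-1},$$

and so $\Lambda\le CT^{k-1}$. For $i$ with $p_i(\gamma)>0$, we have $\phi_i\ge cT^{k-1}$ on $[0,1]$ when $T$ is large.

Apply Lemma 4.1 with $t_1=1$, and work on $\Omega_n\cap\{\int_0^T\|\hat Y^n\|\le1\}$, which is nonempty for large $n$. At some time in $[T-1,T]$ we have $\|\hat Y^n\|\le1$, and hence $\|X^n\|\le Cn$. At most $Cn$ customers arrive in that interval. Therefore $\|\hat X^n(T)\|\le C\sqrt n$, and (12) gives

$$C\delta^{-1}T^{k-1}=Ce^{-\gamma T}\sqrt n\ge(cL-C)T^{k-1}.$$

This is false for large $L$. □

**5. Policies that build large queues.** In this section we prove Theorems 2.3 and 2.4.

PROOF OF THEOREM 2.3. Clearly (b) implies (c).

*Step* 1. We show that (a) implies (b). Proposition 3.1, with $a$ large, gives a plan $(\tilde h,0)$ for the enlarged network. Denote its idleness by $\tilde z$. For an added pair $\pi\notin\mathcal E$, (8) gives $\tilde h_\pi'\ge0$, so $\tilde h_\pi\ge0$. We will treat these customers as waiting, and concentrate their waiting on a small set of times.

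Fix $T\ge1$ and $\delta\in(0,1/2)$. Let $\omega\ge0$ be smooth, of period one and mean one, and nonzero on at most a fraction $\delta/T$ of each period. Let $\eta$ be smooth with values in $[0,1]$, equal to zero on $[0,\delta]$ and to one on $[2\delta,\infty)$. Put

$$\omega_m(t)=1+\eta(t)(\omega(mt)-1)\ge0.$$

The set $\{t\le T:\omega_m(t)\ne0\}$ has measure at most $4\delta$.

Since $\mathcal G_b$ is connected, each added pair $\pi$ closes a cycle with basic activities. Let $v^\pi$ be the matrix with alternating entries $\pm1$ on that cycle, entry $+1$ at $\pi$, and zeros elsewhere. Its row and column sums vanish. Set

$$\bar h=\tilde h+(\omega_m-1)\sum_{\pi\notin\mathcal E}\tilde h_\pi v^\pi.$$

Then $\bar h_\pi=\omega_m\tilde h_\pi\ge0$ for the added pairs. The row sums, the column sums and the entries in $\mathcal E_{nb}$ are those of $\tilde h$. Consequently,

$$w_i(t):=\sum_{j\in\mathcal J}\Big(\bar h_{ij}(t)+\mu_{ij}\int_0^t\bar h_{ij}\Big)=\sum_{\pi\notin\mathcal E}\Big(\sum_j\mu_{ij}v_{ij}^\pi\Big)\int_0^t(\omega_m-1)\tilde h_\pi.$$

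This vanishes on $[0,\delta]$, and integration by parts shows that it is $O(1/m)$ on $[0,T]$.

Let $u_i$ solve $u_i+\mu_{ij(i)}\int_0^tu_i=w_i$. Subtract $u_i$ from the entry $(i,j(i))$ of $\bar h$, and let $h$ be the restriction of the result to $\mathcal E$. Put $y_i=\sum_{j:(i,j)\notin\mathcal E}\bar h_{ij}$. The first two conditions of (8) then hold, and $z_j\ge\tilde z_j-\|u\|$. By (9), $u$ vanishes on $[0,\delta]$ and is $O(1/m)$ on $[0,T]$. So for large $m$, $(h,y)$ is a plan on $[0,T]$, and $y=0$ outside a set of measure at most $4\delta$.

Proposition 3.2 now gives nonpreemptive policies under which the integral in (W) is at most $5\delta$ with probability tending to one. A diagonal argument, with $\delta\to0$ and $T\to\infty$, gives (b).

*Step* 2. Suppose that (c) holds and (a) fails. Then $\tilde\rho=1$ near infinity. Lemma A.1 gives $p,q\ge0$, with $p\ne0$, such that for large $s$ we have $R_{ij}\ge0$ for *all* pairs and $R_{ij}=0$ on $\mathcal E_b$. In particular, $sp_i\le q_j$ for all $i$ and $j$.

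Divide $p$ and $q$ by the $q_j$ that is smallest for large $s$. The resulting rational functions satisfy $sp_i\le1\le q_j$ for large $s$. On basic activities $q_j=(1+\mu_{ij}/s)sp_i$. Hence $sp_i\to1$ and $q_j\to1$ for every $i$ and $j$.

Let $\kappa_i$ and $\theta_j$ be the inverse Laplace transforms of $p_i$ and $q_j-1$. Then $\kappa_i(0)=1$. The transform of $\kappa_i'$ is $sp_i-1$, and that of $\theta_j-\kappa_i'-\mu_{ij}\kappa_i$ is $R_{ij}$.

If a rational function is asymptotic to $bs^{-l}$ at infinity, with $l\ge1$, its inverse transform is asymptotic to $bt^{l-1}/(l-1)!$ at zero. So for all small $t_1>0$, on $[0,2t_1]$,

$$\kappa_i>0,\qquad\kappa_i'\le0,\qquad\theta_j\ge0,\qquad\theta_j-\kappa_i'-\mu_{ij}\kappa_i\ge0.\tag{14}$$

The last expression vanishes on $\mathcal E_b$. Take $2t_1$ smaller than the horizon in (c). For each $T\in[t_1,2t_1]$,

$$\phi_i(t)=\kappa_i(T-t),\qquad\chi_j(t)=\theta_j(T-t)\tag{15}$$

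is a test pair with $\phi(T)=e$ and $\phi'\ge0$. By (2) and (12), on $\Omega_n$,

$$e\cdot\hat Y^n(T)\ge e\cdot\hat X^n(T)-e\cdot\hat N^n\ge cL-C\qquad\text{for all }T\in[t_1,2t_1].$$

For large $L$ this contradicts (W). □

PROOF OF THEOREM 2.4(i). Sufficiency follows from Theorem 2.1 and Proposition 2.1. If $\mathcal E=\mathcal I\times\mathcal J$, then $\tilde\rho=\rho$. Since (N) implies (W), necessity in this case follows from Theorem 2.3.

Let $I=2$ or $J=2$, and suppose that (N) is attained while (6) fails. Every path defining a $\Delta_{ij}$ has $m=2$. Hence, for $(i,j)\in\mathcal E_{nb}$,

$$\Delta_{ij}(s)=d_{ij}s+\Delta_{ij}(0)<0\qquad(s\ge0).$$

Solve $R_{ij}=0$ along the tree and clear denominators. This gives polynomials $p_i,q_j$ that are positive on $[0,\infty)$. By (18) in the Appendix, so are the nonbasic $R_{ij}$. All of them remain positive on $[\sigma,\infty)$ for some $\sigma<0$.

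Let $g$ be given by Lemma 3.1, vanishing to high order at zero. For every $T$, (13) is a test pair with $\phi(T)=0$ and $\phi_i>0$ on $[0,T)$. Because $\sigma<0$, each $p_i(D)g$ is eventually decreasing. We may therefore fix $T>1$ so that $\phi'\ge0$ on $[0,1]$.

Apply Lemma 4.1 with $t_1=1$. On $\Omega_n\cap\{Y^n=0\text{ on }[1,T]\}$, (12) gives $0\ge cL-C$, a contradiction for large $L$. □

PROOF OF THEOREM 2.4(ii). In the network (7), change $\mu_{33}$ to $33/4$. Add classes 4 and 5, a station 4, and three basic activities with

$$\mu_{41}=\beta,\qquad\mu_{44}=2\beta,\qquad\mu_{54}=\alpha,\qquad0<\alpha\le1,\quad\beta\ge2.$$

Let $\psi^*=1$ on all basic activities, and define $\lambda,\nu,x^*$ by (4). The only nonbasic activity is still $(1,3)$, and now $\Delta_{13}(s)=-(s^2-16s+12)/4$. By Proposition 2.1, (H) holds and $\gamma=\infty$.

Solving $R_{ij}=0$ along the tree, with $q_1=1$, gives

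$$p_1=\frac1{s+2},\quad p_2=\frac1{s+1},\quad q_2=\frac{s+2}{s+1},\quad p_3=\frac{q_2}{s+5},\quad q_3=\Big(s+\frac{33}4\Big)p_3,$$

$$p_4=\frac1{s+\beta},\quad q_4=\frac{s+2\beta}{s+\beta},\quad p_5=\frac{q_4}{s+\alpha},\quad R_{13}=\frac{s^2-16s+12}{4(s+1)(s+2)(s+5)}.$$

Define $\kappa_i$ and $\theta_j$ as in the proof of Theorem 2.3. Then $\kappa_4=e^{-\beta t}$, $\theta_4=\beta e^{-\beta t}$, and

$$\kappa_5=\frac{(2\beta-\alpha)e^{-\alpha t}-\beta e^{-\beta t}}{\beta-\alpha}>0,\qquad\kappa_5'=\frac{\beta^2e^{-\beta t}-\alpha(2\beta-\alpha)e^{-\alpha t}}{\beta-\alpha}.\tag{16}$$

*Step* 1. We show that (N) fails unless $\alpha$ is exponentially small in $\beta$. For large $s$ we have $sp_i<1$ and $q_j\ge1$ for $i,j\le3$, and $R_{13}>0$. These functions do not involve $\alpha$ or $\beta$. So there is $t_1\in(0,1/2]$, independent of $\alpha$ and $\beta$, such that all of (14) holds on $[0,2t_1]$, except possibly $\kappa_5'\le0$.

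Suppose that $\alpha\ge\beta e^{1-\beta t_1}$. By (16), $\kappa_5'\le0$ on $[t_1,2t_1]$. With $T=2t_1$, (15) is then a test pair with $\phi'\ge0$ on $[0,t_1]$. On $\Omega_n\cap\{Y^n=0\text{ on }[t_1,T]\}$, (12) gives

$$e\cdot\hat N^n\ge e\cdot\hat X^n(T)\ge cL-C,$$

which is false for large $L$. So (N) is not attainable.

*Step* 2. We show that for each $\beta$, (N) is attainable when $\alpha$ is small enough. Let $r$ be the inverse transform of $R_{13}$. Let $u$ be smooth and nondecreasing, zero on $[0,1]$, and equal to $e^t$ on $[2,\infty)$. The function $v=-r*u$ vanishes on $[0,1]$, and $e^{-t}v(t)\to-R_{13}(1)>0$.

Choose $t_0\ge2$ with $v\ge1$ on $[t_0,\infty)$, and put $b=\beta e^{-\beta t_0}$. Choose $\delta>0$ with $\delta|v|\le b/2$ on $[0,t_0]$. By (16), $\kappa_5'\to\beta e^{-\beta t}$ uniformly on $[0,\infty)$ as $\alpha\to0$. Fix $\alpha$ so small that

$$\kappa_5'\ge3b/4\ \text{ on }[0,t_0],\qquad\kappa_5'\ge-\delta/2\ \text{ on }[0,\infty).$$

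Given $0<\varepsilon<1<T$, let $y_5$ be a smooth probability density that is positive exactly on $(0,\varepsilon)$. Put $w(t)=\int_0^ty_5$. For a constant $\eta>0$, prescribe

$$y_i=0\quad(i\ne5),\qquad h_{13}=\delta u,\qquad z_j=\eta w\quad(j\ne1).$$

Since $\mathcal G_b$ is a tree, for each $x\in\mathbb R^5$ there is a unique choice of $z_1$ and of the basic entries of $h$ that gives $h$ row sums $x-y$ and column sums $-z$. This choice is linear in the data. Solve the linear equation $x_i'=-\sum_j\mu_{ij}h_{ij}$ with $x(0)=0$. The resulting $(h,y)$ satisfies (8), except possibly for $z_1>0$.

Take Laplace transforms in the first equation of (8), multiply by $p_i$, sum over $i$, and invert. This gives

$$z_1=y_5+\kappa_5'*y_5+\delta v-\eta\sum_{j\ne1}(w+\theta_j*w).$$

The sum of the first three terms is at least $bw/4$ on $[0,t_0]$, and at least $\delta w/2$ afterward. On $[0,T]$ the last term is at most $C\eta w$ in absolute value, because $w$ is nondecreasing. So for small $\eta$ we have a plan on $[0,T]$ with $y=0$ on $[\varepsilon,T]$. Proposition 3.2 and a diagonal argument give nonpreemptive policies satisfying (N) for every $T$.

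*Step* 3. Let $\alpha^*(\beta)$ be the supremum of the $\alpha\in(0,1]$ for which (N) is attainable. We have shown that

$$0<\alpha^*(\beta)\le\beta e^{1-\beta t_1}.$$

If the set of such pairs $(\alpha,\beta)$ were semialgebraic, then $1/\alpha^*$ would be a semialgebraic function, by the Tarski–Seidenberg theorem. But a semialgebraic function on a half-line grows at most polynomially ([4], Proposition 2.6.1). □

## APPENDIX

LEMMA A.1. *The function $\rho$ is continuous. Let $a\ge0$. On some interval $(a,a+\delta)$, and also on some half-line, $\rho$ is rational and* (5) *has a rational optimal solution. On each of these sets there are polynomials $p_i,q_j$ such that $p_i,q_j\ge0$, $R_{ij}\ge0$ on $\mathcal E$, $Q:=\nu\cdot q>0$, and*

$$\sum_ip_i(\lambda_i+sx_i^*)=\rho Q,\qquad\sum\psi_{ij}^*R_{ij}=(1-\rho)Q.\tag{17}$$

*In the first case $Q(a)>0$. The same holds for the enlarged network, with $a>0$.*

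PROOF. Multiplying $\psi_{ij}$ by

$$\frac{s+\mu_{ij}}{s'+\mu_{ij}}\cdot\frac{\lambda_i+s'x_i^*}{\lambda_i+sx_i^*}$$

carries the equality constraints at $s$ to those at $s'$. This proves continuity.

The dual of (5) maximizes $\sum_ip_i(\lambda_i+sx_i^*)$ subject to $q\ge0$, $\nu\cdot q=1$ and $R_{ij}\ge0$ on $\mathcal E$. At an optimum, $p_i=\min_jq_j/(s+\mu_{ij})$, with the minimum taken over activities. So optimal dual solutions are nonnegative and locally bounded in $s$. Strong duality and (4) give (17) with $Q=1$.

Write (5) in standard form, with slack variables. For each $s$, one of finitely many bases is both primal and dual feasible. The primal and dual solutions of a basis are rational in $s$, and a nonzero rational function has finitely many zeros and poles. Hence a single basis is optimal on some $(a,a+\delta)$, and a single basis is optimal near infinity.

In the first case the dual solution is bounded, so it has no pole at $a$. In both cases, multiplying it by the square of its least common denominator completes the proof. □

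PROOF OF PROPOSITION 2.1. The equations $R_{ij}=0$ on $\mathcal E_b$ and $\nu\cdot q=1$ form a nonsingular linear system. Its solution $(p^0,q^0)$ is positive and continuous in $s$. Following the path from $i$ to $j$ gives

$$R_{ij}^0=-\frac{p_i^0\,\Delta_{ij}(s)}{\prod_{l<m}(s+\mu_{i_{l+1}j_l})}.\tag{18}$$

For $\psi$ optimal in (5), we have by (4)

$$1=\sum_ip_i^0(\lambda_i+sx_i^*)=\sum(q_j^0-R_{ij}^0)\psi_{ij}\le\rho(s)-\sum R_{ij}^0\psi_{ij}.\tag{19}$$

With (18), this gives the upper bound on $1-\rho$.

Next let $(p,q)$ be dual optimal, with $\nu\cdot q=1$. Duality and (4) give $\sum\psi^*_{ij}R_{ij}=1-\rho$, so $0\le R_{ij}\le C(1-\rho)$ on $\mathcal E_b$. Hence $(p,q)$ lies within $C(1-\rho)$ of $(p^0,q^0)$. Since $R_{ij}\ge0$, it follows that $R_{ij}^0\ge-C(1-\rho)$, and (18) gives the lower bound. The enlarged network is treated identically.

Suppose that $\Delta_{ij}(0)<0$ on $\mathcal E_{nb}$. Then (19) forces $\rho(0)=1$, and every optimal $\psi$ is supported on $\mathcal E_b$ and has column sums $\nu$. Thus $h=\psi-\psi^*$ solves

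$$\sum_j\mu_{ij}h_{ij}=0,\qquad\sum_ih_{ij}=0\tag{20}$$

on a tree. Removing leaves one at a time gives $h=0$, so (H) holds.

Conversely, (H) implies $\rho(0)=1$, and so $\Delta_{ij}(0)\le0$ on $\mathcal E_{nb}$. Suppose that equality holds for some $(i,j)$. On $\mathcal E_b\cup\{(i,j)\}$, (20) consists of $I+J$ equations in $I+J$ unknowns. They are linearly dependent, with multipliers $p^0$ and $-q^0$. A nonzero solution has $h_{ij}\ne0$, and we may take $h_{ij}>0$. Then $\psi^*+\eta h$ is optimal for small $\eta>0$, contradicting (H). □

LEMMA A.2. (i) *The random variables*

$$\xi_n=\sup_{t\ge0}\frac{\|\hat A^n(t)\|+\|\hat S^n(t)\|}{1+t}$$

*are tight. If $\delta_n\to0$, then $\sup_{[0,\delta_n]}(\|\hat A^n\|+\|\hat S^n\|)\to0$ in probability.*

(ii) *There is $C_0$ such that, for every $L>0$, the events*

$$G_n(L)=\big\{|\hat A_i^n(t)|\vee|\hat S_{ij}^n(t)+L(t\wedge1)|\le C_0(1+t)\text{ for all }(i,j)\in\mathcal E,\ t\ge0\big\}$$

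*satisfy $\liminf P(G_n(L))>0$.*

PROOF. (i) Let $V_m=U_i(1)+\dots+U_i(m)$. Apply Kolmogorov's inequality on each block $2^ln\le n+m<2^{l+1}n$, $l\ge0$. Summing gives

$$P\big(|V_m-m|>a(n+m)/\sqrt n\text{ for some }m\big)\le4\operatorname{Var}(U_i(1))/a^2.$$

For $m=A_i^n(t)$ we have $V_m\le\lambda_i^nt<V_{m+1}$. Off the above event, it follows that

$$|m-\lambda_i^nt|\le1+a(n+m+1)/\sqrt n.$$

When $1\le a\le\sqrt n/2$, this gives first $m\le Cn(1+t)$, and then $|\hat A_i^n(t)|\le Ca(1+t)$. The same argument applies to the Poisson processes. This proves tightness. The second assertion follows from the functional central limit theorem for renewal processes ([3], Theorem 14.6).

(ii) Consider the events

$$\Big\{\sup_{t\ge0}\frac{|\hat A_i^n(t)|}{1+t}\le C\Big\},\qquad\Big\{\sup_{t\ge0}\frac{|\hat S_{ij}^n(1+t)-\hat S_{ij}^n(1)|}{1+t}\le C\Big\},\qquad\Big\{\sup_{t\le1}|\hat S_{ij}^n(t)+Lt|<1\Big\}.$$

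They are independent, and their intersection lies in $G_n(L)$ with $C_0=C+1$. By (i), we can choose $C$, independently of $L$, so that each event of the first two kinds has probability at least $1/2$ for large $n$.

Every subsequence of $\hat S_{ij}^n$ has a further subsequence that converges to a Brownian motion with some drift and with variance parameter $\mu_{ij}>0$. Such a process stays within distance less than one of $-Lt$ on $[0,1]$ with positive probability. So the probabilities of the events of the third kind also have a positive lower limit. □

## REFERENCES

[1] ATAR, R., MANDELBAUM, A. and SHAIKHET, G. (2006). Queueing systems with many servers: Null controllability in heavy traffic. *Ann. Appl. Probab.* **16** 1764–1804.

[2] ATAR, R. and SHAIKHET, G. (2009). Critically loaded queueing models that are throughput suboptimal. *Ann. Appl. Probab.* **19** 521–555.

[3] BILLINGSLEY, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

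[4] BOCHNAK, J., COSTE, M. and ROY, M.-F. (1998). *Real Algebraic Geometry*. Springer, Berlin.

[5] BRAMMER, R. F. (1972). Controllability in linear autonomous systems with positive controllers. *SIAM J. Control* **10** 339–353.

[6] HALFIN, S. and WHITT, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* **29** 567–588.

[7] HARDY, G. H., LITTLEWOOD, J. E. and PÓLYA, G. (1952). *Inequalities*, 2nd ed. Cambridge Univ. Press.

[8] HARRISON, J. M. and LÓPEZ, M. J. (1999). Heavy traffic resource pooling in parallel-server systems. *Queueing Systems* **33** 339–368.

[9] SHAIKHET, G. (2015). Necessary condition for null controllability in many-server heavy traffic. *Ann. Appl. Probab.* **25** 406–428.

[10] STOLYAR, A. L. and TEZCAN, T. (2010). Control of systems with flexible multi-server pools: A shadow routing approach. *Queueing Systems* **66** 1–51.
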